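\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{On the partial regularity of weak solutions to the fluid--rigid body interaction problem with collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We consider finitely many rigid bodies moving freely in a three-dimensional incompressible Navier--Stokes fluid. The bodies may collide with each other and with the container. For all initial data of finite energy we construct a global weak solution whose singular set, apart from the contact points themselves, has zero one-dimensional parabolic Hausdorff measure. This extends the Caffarelli--Kohn--Nirenberg theorem to the coupled system. The result holds up to the moving boundaries and at all times, including times of collision, at which neither the pressure nor the acceleration of the bodies is under control.

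\section{Introduction}

\subsection{Fluid--rigid body system}

Let $\Omega\subset\R^3$ be a domain with smooth compact boundary. It may be bounded, exterior, or the whole space. Let $S_1,\dots,S_N\subset\overline\Omega$ be closures of smooth bounded domains with disjoint interiors. They are the initial positions of the bodies. The $i$-th body moves by the isometries
\[
\Theta_i(t,y)=q_i(t)+R_i(t)(y-q_i(0)),\qquad R_i(t)\in SO(3),\quad R_i(0)=\mathbb I,
\]
where $q_i$ is its center of mass. It occupies $S_i(t)=\Theta_i(t,S_i)$ and has the velocity
\[
u_i=\partial_t\Theta_i\circ\Theta_i^{-1}=q_i'+\omega_i\times(x-q_i).
\]
We regard $S_0=\R^3\setminus\Omega$ as one more solid, with $\Theta_0(t,y)=y$ and $u_0^{\rm wall}=0$ as its motion and velocity. The fluid fills the open set $\Omega_F(t)=\R^3\setminus\bigcup_{i=0}^NS_i(t)$.

The density and the viscosity of the fluid are equal to one. The initial density $\rho^0$ is measurable, lies between two positive constants, and equals one outside the bodies. We put $\rho=\rho^0\circ\Theta_i^{-1}$ in $S_i(t)$ and $\rho=1$ elsewhere. Let $\gamma\in\R^3$ be the gravity. After the hydrostatic pressure is subtracted, the system is
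\begin{equation}\label{FSI}
\begin{aligned}
&\partial_tu+u\cdot\nabla u=\divg\T(u,p),\qquad \divg u=0&&\text{in }\Omega_F(t),\\
&m_iq_i''=-\int_{\partial S_i(t)}\T(u,p)n+\int_{S_i(t)}(\rho-1)\gamma,\\
&(J_i\omega_i)'=-\int_{\partial S_i(t)}(x-q_i)\times\T(u,p)n+\int_{S_i(t)}(\rho-1)(x-q_i)\times\gamma,\\
&u=u_i\ \text{ on }\partial S_i(t),\qquad u=0\ \text{ on }\partial\Omega,\qquad u(0)=u^0,
\end{aligned}
\end{equation}
for $1\le i\le N$. Here $\T(u,p)=2\D u-p\mathbb I$, $\D u$ is the symmetric gradient, $n$ points out of the fluid, and $m_i$, $J_i$ are the mass and the inertia tensor. We always extend $u$ by $u_i$ to the bodies and by zero to $S_0$.

\subsection{Statement of the results}

We use the standard notion of weak solution that allows collisions, see \cite{SST,Fe}.

\begin{definition}\label{def:weak}
Let $u^0\in L^2(\Omega)$. A weak solution of \eqref{FSI} consists of motions $\Theta_1,\dots,\Theta_N$, locally Lipschitz in $t\in[0,\infty)$, and a field $u$ with the following properties.
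\begin{enumerate}
\item The sets $S_0,S_1(t),\dots,S_N(t)$ have disjoint interiors. For every $T$, $u\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1_0(\Omega))$. Moreover, $\divg u=0$ and $u=u_i$ in $S_i(t)$ for $1\le i\le N$.
\item For every solenoidal $\varphi\in C_c^\infty([0,\infty)\times\Omega)$ such that $\D\varphi=0$ in a space-time neighborhood of the bodies,
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_\Omega\rho u\cdot\partial_t\varphi+(\rho u\otimes u-2\D u):\D\varphi+(\rho-1)\gamma\cdot\varphi=-\int_\Omega\rho^0u^0\cdot\varphi(0).
\end{equation}
\item For almost every $t$,
\begin{equation}\label{energy}
\frac12\int_\Omega\rho|u|^2(t)+\int_0^t\!\!\int_\Omega|\nabla u|^2\le\frac12\int_\Omega\rho^0|u^0|^2+\int_0^t\!\!\int_\Omega(\rho-1)\gamma\cdot u.
\end{equation}
\end{enumerate}
\end{definition}

A point of $(0,\infty)\times\R^3$ is \emph{regular} if $u$ is essentially bounded in a neighborhood of it. The set of all other points is the \emph{singular set} $\Sigma$. The \emph{contact set} is
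\[
\cC=\{(t,x):\ x\in S_i(t)\cap S_j(t)\ \text{for some }0\le i<j\le N\}.
\]
We write $\cP^1(A)=0$ if $A$ can be covered by cylinders $(t_k-r_k^2,t_k+r_k^2)\times B_{r_k}(x_k)$ with $\sum r_k$ arbitrarily small. Our main result is the following.

\begin{theorem}\label{main}
For every $u^0\in L^2(\Omega)$, system \eqref{FSI} has a global weak solution such that
\[
\cP^1(\Sigma\setminus\cC)=0.
\]
\end{theorem}

In particular, at every time the singular points that are not contact points form a set of zero length. The times at which such points occur have zero $\frac12$-dimensional Hausdorff measure. For one body in $\R^3$ the contact set is empty, and $\cP^1(\Sigma)=0$.

As for the Navier--Stokes equations, the conclusion follows from a local energy inequality. The usual inequality contains the pressure, which is not available here. A substitute is given in Definition \ref{def:suitable}, and we call the solutions that satisfy it \emph{suitable}.

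\begin{theorem}\label{main2}
Every suitable weak solution satisfies $\cP^1(\Sigma\setminus\cC)=0$. Every weak solution that belongs to $L^4_{\rm loc}((0,\infty)\times\R^3)$ is suitable.
\end{theorem}

\begin{remark}
We make no claim at the points of $\cC$, and we do not prove that all weak solutions are suitable. Near a regular point inside the fluid, $u$ is smooth in $x$ by Serrin's theorem \cite{Serrin}. At a regular boundary point we claim only boundedness, because we do not know that the velocities of the bodies are continuous at a collision.
\end{remark}

\subsection{Literature review}

Partial regularity for the Navier--Stokes equations goes back to Scheffer \cite{Sch} and to Caffarelli, Kohn and Nirenberg \cite{CKN}; see also \cite{Lin,LS}. It was extended to a fixed flat boundary by Seregin \cite{Se}, and to a fixed curved boundary by Seregin, Shilkin and Solonnikov \cite{SSS}. Breit \cite{Br} treated non-degenerate domains whose boundary follows a prescribed motion. These boundary results use an integrable pressure. In the interior, Wolf \cite{Wo} removed this requirement by a local decomposition of the pressure. At a no-slip wall the question is more delicate, since local solutions of the Stokes system can have an unbounded gradient \cite{Ka,SSv}. The linear theory near curved walls is developed in \cite{VS,SS,CLT}.

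For the coupled system, weak solutions were constructed in \cite{Serre} for one body in $\R^3$, and in \cite{DE,CST,GLS} up to the first collision. They were continued past collisions in \cite{SST} in two dimensions and in \cite{Fe} in three. Collisions can occur in three dimensions even for smooth shapes \cite{HT}.

Much less is known about the regularity of these solutions. Muha, Ne\v casov\'a and Rado\v sevi\'c \cite{MNR} proved that a weak solution in a Prodi--Serrin class is strong, provided that the body stays away from the wall. They obtained smoothness if, in addition, its acceleration is bounded; see also \cite{MT}. For one body in $\R^3$, Maremonti and Palma \cite{MP} describe the partial regularity of weak solutions as an open problem. Under extra assumptions on the data, they construct a weak solution that is regular for large times. We know of no earlier estimate for the size of the singular set of \eqref{FSI}, even in the absence of contact.

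\section{Proof strategy}

We start from the idea of \cite{MNR}. There the motion of the body and the transport velocity are frozen at their values along the weak solution. The resulting linear problem is solved in a fixed domain by maximal regularity, and uniqueness identifies its solution with the weak one. This needs a change of variables for the whole fluid domain, which does not exist at a collision. We therefore carry out the scheme locally. The steps are as follows.

\begin{itemize}
\item \textbf{Transformation.} Near a point outside $\cC$ there is at most one solid. We pass to its frame, in which the wall is fixed and carries a velocity that is only bounded in time.
\item \textbf{Linearization.} We evaluate the whole convective term on the weak solution and solve the linear problem in a small fixed domain. Its solution $v$ has a good pressure. Locally there is no uniqueness, so the weak solution differs from $v$ by a remainder $z$. The remainder solves the homogeneous Stokes system and contains all the effects of the acceleration and of the collisions.
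\item \textbf{The remainder.} We show that $z$ is bounded up to the wall. Its gradient may be unbounded, but its self-interaction is harmless. This step takes the place of the uniqueness lemma of \cite{MNR}.
\item \textbf{Local regularity.} The field $v$ then solves the Navier--Stokes equations at a wall at rest, with a subcritical perturbation. We prove an $\varepsilon$-regularity criterion for it.
\item \textbf{Existence.} We obtain the local energy inequality for $v$ from a damped system. The limit is taken through collisions by a compactness lemma that uses only test functions supported in the fluid.
\end{itemize}

Splitting off a part that carries the uncontrolled pressure is in the spirit of \cite{Wo}, and was used for rigid bodies in \cite{FHN}. Criteria for Navier--Stokes equations perturbed by a subcritical field appear in \cite{JS,ABP}. Our iteration follows the pattern of \cite{CKN,Se}.

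In the rest of this section we set up the local problem, state three propositions and deduce the theorems from them. The propositions are proved in Sections \ref{sec:rem}, \ref{sec:reg} and \ref{sec:ex}. The Appendix contains the compactness lemma and the construction of the damped solutions. The notation is collected in Section \ref{sec:not}.

\subsection{The transformed problem}

Fix a weak solution. A \emph{chart} consists of an index $i\in\{0,\dots,N\}$, an interval $I=(t_1,t_2)\Subset(0,\infty)$ and a smooth bounded domain $D\subset\R^3\setminus S_i$ such that
\[
\Theta_i(t,\overline D)\cap S_j(t)=\emptyset\qquad\text{for all }j\ne i,\ t\in\overline I.
\]
Let $\Gamma$ be the interior of $\partial D\cap\partial S_i$ relative to $\partial D$; it may be empty. We write
\[
\cQ=I\times(D\cup\Gamma),\qquad d(y)=\dist(y,\partial D).
\]
Since the motions are continuous, every point outside $\cC$ that is not interior to a solid lies in the image of $\cQ$ under $(t,y)\mapsto(t,\Theta_i(t,y))$ for some chart. Countably many charts suffice. For points inside the fluid we take $i=0$ and a ball $D$.

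In a chart we set
\[
U=R_i^T\,u\circ\Theta_i,\qquad b=R_i^T\partial_t\Theta_i,\qquad \beta=\tfrac12\curl b,
\]
with $R_0=\mathbb I$. For each $t$ the field $b(t,\cdot)$ is a rigid velocity, and its coefficients belong to $L^\infty(I)$. We have $U\in L^\infty(I;L^2(D))\cap L^2(I;H^1(D))$, $\divg U=0$, and $U=b$ on $\Gamma$.

A solenoidal $\psi\in C_c^\infty(I\times D)$, carried to the physical frame, is Lipschitz in time and compactly supported in the fluid. It can be used in \eqref{weak} after mollification in time. This gives
\begin{equation}\label{Ueq}
\iint U\cdot\partial_t\psi-\nabla U:\nabla\psi+F\cdot\psi=0,\qquad F=-(U-b)\cdot\nabla U-\beta\times U.
\end{equation}
We abbreviate $L^l_tL^s_y$ to $L^lL^s$. The energy class embeds into $L^6L^{18/7}$, and therefore $F\in L^{3/2}L^{9/8}(I\times D)$.

\subsection{Linear problem}

We use two known results on the Stokes system
\begin{equation}\label{Stokes}
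\partial_tw-\Delta w+\nabla p=f,\qquad\divg w=0.
\end{equation}

\begin{theorem}[\cite{GS}]\label{MR}
Let $1<l,s<\infty$, let $J$ be a bounded interval and let $f\in L^l(J;L^s(D))$. Then \eqref{Stokes} has a unique solution with zero initial and boundary values such that
\[
\|\partial_tw\|_{L^lL^s}+\|w\|_{L^lW^{2,s}}+\|\nabla p\|_{L^lL^s}\le C\|f\|_{L^lL^s}.
\]
The constant does not depend on $J$.
\end{theorem}

For $P=(t,y)$ let $Q_r(P)=(t-r^2,t+r^2)\times(D\cap B_r(y))$. Given a compact set $K\subset\cQ$, we call $Q_r(P)\subset K$ a \emph{boundary cylinder} if $y\in\Gamma$, and an \emph{interior cylinder} if $B_r(y)\subset D$. In both cases we require $r\le r_0$. The number $r_0=r_0(K)\le1$ is so small that $\Gamma$ is a nearly flat graph at this scale. The Sobolev and Poincar\'e inequalities then hold on these cylinders with scale-invariant constants.

\begin{theorem}[\cite{VS}, see also \cite{SS}]\label{LR}
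Let $1<l<\infty$ and $1<s\le m<\infty$. Rescale a boundary or interior cylinder parabolically to radius one. Let $(w,p)$ solve \eqref{Stokes} in $Q_1$, with $w=0$ on $\Gamma$ in the boundary case, and with $w,\partial_tw,\nabla^2w,p,\nabla p\in L^lL^s$. Then
\[
\|(w,\nabla w,\nabla^2w,\partial_tw,\nabla p)\|_{L^lL^m(Q_{1/2})}\le C\big(\|f\|_{L^lL^m(Q_1)}+\|(w,\nabla w,p)\|_{L^lL^s(Q_1)}\big).
\]
The constant is the same for all these cylinders.
\end{theorem}

Let $(v,\pi)$ be the solution given by Theorem \ref{MR}, with $(l,s)=(\frac32,\frac98)$, of
\begin{equation}\label{veq}
\partial_tv-\Delta v+\nabla\pi=F,\quad\divg v=0\ \text{ in }I\times D,\qquad v|_{\partial D}=0,\quad v(t_1)=0.
\end{equation}
We normalize $\pi$ to have zero mean in $D$. The remainder $z=U-v$ satisfies
\begin{equation}\label{zeq}
\begin{gathered}
z\in L^\infty(I;L^{9/8}(D))\cap L^{3/2}(I;W^{1,9/8}(D)),\qquad\divg z=0,\qquad z=b\text{ on }\Gamma,\\
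\iint z\cdot\partial_t\psi-\nabla z:\nabla\psi=0\quad\text{for all solenoidal }\psi\in C_c^\infty(I\times D).
\end{gathered}
\end{equation}

\begin{proposition}\label{remainder}
Let $b$ be a rigid velocity with coefficients in $L^\infty(I)$, and let $z$ satisfy \eqref{zeq}. Then for every compact $K\subset\cQ$,
\[
\|z\|_{L^\infty(K)}+\|d\,\nabla z\|_{L^\infty(K)}+\|(z-b)\cdot\nabla z\|_{L^6(K)}\le C.
\]
The constant depends only on $I,D,\Gamma,K$, and on bounds for $b$ in $L^\infty$ and for $z$ in the spaces in \eqref{zeq}.
\end{proposition}

Inserting $U=v+z$ in $F$ gives
\begin{equation}\label{gdef}
F=-v\cdot\nabla v+g,\qquad g=-(z-b)\cdot\nabla v-v\cdot\nabla z-(z-b)\cdot\nabla z-\beta\times(v+z).
\end{equation}
By Proposition \ref{remainder}, for every compact $K\subset\cQ$ there are $M$ and $g_0$ such that
\begin{equation}\label{gbound}
|g|\le M\Big(|\nabla v|+\frac{|v|}d\Big)+g_0\quad\text{in }K,\qquad\|g_0\|_{L^6(K)}\le M.
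\end{equation}
The same proposition shows that $v=U-z$ belongs to $L^\infty L^2(K)\cap L^{10/3}(K)$.

\begin{definition}\label{def:suitable}
A weak solution is suitable if, in every chart, $\nabla v\in L^2(K)$ for all compact $K\subset\cQ$ and
\begin{equation}\label{LEI}
2\iint|\nabla v|^2\phi\le\iint|v|^2(\partial_t\phi+\Delta\phi)+(|v|^2+2\pi)\,v\cdot\nabla\phi+2\,g\cdot v\,\phi
\end{equation}
for all nonnegative $\phi\in C_c^\infty(\cQ)$.
\end{definition}

The test function need not vanish on $\Gamma$. All the integrals are finite. Indeed, $\pi\in L^{3/2}$, and $g\in L^2(K)$ by \eqref{gbound} and Hardy's inequality
\begin{equation}\label{Hardy}
\|w/d\|_{L^2(D)}\le C\|\nabla w\|_{L^2(D)},\qquad w\in H_0^1(D),
\end{equation}
applied to $v$ times a cut-off function.

\begin{proposition}\label{criterion}
Consider a suitable weak solution, a chart and a point $P_0\in\cQ$. If
\[
\lim_{r\to0}\frac1r\iint_{Q_r(P_0)}|\nabla v|^2=0,
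\]
then $v$ is bounded near $P_0$.
\end{proposition}

\begin{proposition}\label{existence}
For every $u^0\in L^2(\Omega)$ there is a global suitable weak solution. Every weak solution in $L^4_{\rm loc}((0,\infty)\times\R^3)$ is suitable.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
Consider a suitable weak solution. Interior points of the solids are regular, because the rigid velocities are locally bounded. In a chart, $z$ is locally bounded in $\cQ$. By Proposition \ref{criterion}, every singular point in $\cQ$ therefore belongs to one of the sets
\[
A_k=\Big\{P\in\cQ:\ \limsup_{r\to0}\frac1r\iint_{Q_r(P)}|\nabla v|^2>\frac1k\Big\},\qquad k\in\mathbb N.
\]
Since $|\nabla v|^2$ is locally integrable in $\cQ$, the Vitali covering argument of \cite[Section 6]{CKN} gives $\cP^1(A_k)=0$. The map $(t,y)\mapsto(t,\Theta_i(t,y))$ is Lipschitz on the chart, so it sends a cylinder of radius $r\le1$ into one of radius $Cr$. Taking the union over $k$ and over countably many charts, we get $\cP^1(\Sigma\setminus\cC)=0$. The remaining assertions are in Proposition \ref{existence}.
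\end{proof}

\section{Estimates for the remainder}\label{sec:rem}

In this section we prove Proposition \ref{remainder}. We have no information on the pressure of $z$, so we work with a primitive of $z$ in time, whose pressure can be estimated. This will give a decomposition of $z$ into a harmonic gradient and a solution of the heat equation. Related estimates are the maximum modulus bound of \cite{CC}, which requires data on the whole boundary, and the tangential estimates of \cite{CLT}. Put $s=9/8$.

\medskip\noindent\textbf{Step 1: reduction to smooth solutions.}
Mollification in time preserves \eqref{zeq} on a slightly shorter interval and does not increase the norms. After mollification, all time derivatives of $z$ are continuous with values in $W^{1,s}(D)$. Each of them solves a steady Stokes system whose right-hand side is minus the next one, with smooth data on $\Gamma$. Local regularity for the steady system \cite[Chapter IV]{Ga} shows that $z$ is smooth up to $\Gamma$. By Fatou's lemma, it is enough to prove the estimate for such $z$.

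Fix $t_*\in I$ smaller than all the times in $K$. Below, \emph{controlled} means bounded on each compact subset of $\cQ\cap\{t>t_*\}$ by a constant of the kind allowed in the proposition.

\medskip\noindent\textbf{Step 2: the primitive.}
Let $w_*$ solve the steady problem $-\Delta w_*+\nabla p_*=z(t_*)$, $\divg w_*=0$ in $D$, $w_*=0$ on $\partial D$. Then $\|w_*\|_{W^{2,s}}\le C\|z(t_*)\|_{L^s}$. Define
\[
W(t)=\int_{t_*}^t(z-b)\,d\tau-w_*.
\]
This field is solenoidal, vanishes on $\Gamma$, and is bounded in $L^\infty W^{1,s}$.

Integrate \eqref{zeq} in time and use $\Delta b=0$. We find that $z-\Delta W$ annihilates solenoidal test fields. Hence there is $\Pi(t)$, with zero mean in $D$, such that
\begin{equation}\label{Weq}
z=\Delta W-\nabla\Pi,\qquad\text{that is,}\qquad\partial_tW-\Delta W+\nabla\Pi=-b.
\end{equation}
Since $\nabla\Pi$ is bounded in $L^\infty W^{-1,s}$, the function $\Pi$ is bounded in $L^\infty L^s$. Taking the divergence shows that $\Pi(t)$ is harmonic. We apply Theorem \ref{LR} with $l=m=6$ on a finite family of cylinders and obtain:
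\begin{equation}\label{W6}
W,\ \nabla W,\ \nabla^2W,\ \partial_tW,\ \Pi,\ \nabla\Pi\quad\text{are controlled in }L^6.
\end{equation}

\medskip\noindent\textbf{Step 3: one tangential derivative.}
Near a point of $\Gamma$ choose coordinates in which $D=\{y_3>\sigma(y_1,y_2)\}$. The fields
\[
\tau_k=e_k+(\partial_k\sigma)e_3,\qquad k=1,2,
\]
are solenoidal and span the tangent planes of $\Gamma$. Write $\partial_{\tau_k}=\tau_k\cdot\nabla$. The Lie derivative $W_k=\partial_{\tau_k}W-W\cdot\nabla\tau_k$ is solenoidal and vanishes on $\Gamma$. Applying the Lie derivative to \eqref{Weq} gives
\[
\partial_tW_k-\Delta W_k+\nabla(\partial_{\tau_k}\Pi)=f_k.
\]
Here $f_k$ is a linear combination, with smooth coefficients, of $W$, $\nabla W$, $\nabla^2W$, $\nabla\Pi$, $b$ and $\nabla b$. By \eqref{W6}, the functions $f_k$, $W_k$, $\nabla W_k$ and $\partial_{\tau_k}\Pi$ are controlled in $L^6$. Theorem \ref{LR} now controls $\partial_tW_k$ and $\nabla^2W_k$ in $L^6$.

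This has two consequences. First, $z=\partial_tW+b$, so
\begin{equation}\label{tangz}
\partial_{\tau_k}z\ \text{ is controlled in }L^6.
\end{equation}
Second, the parabolic Sobolev embedding applies because $6>5$. It shows that
\begin{equation}\label{holder}
\nabla W\ \text{ and }\ \partial_{\tau_k}\nabla W\ \text{ are controlled in }L^\infty_tC^{1/6}_y.
\end{equation}

\medskip\noindent\textbf{Step 4: the harmonic part.}
On $\Gamma$ we have $z=b$, so \eqref{Weq} gives
\[
\partial_n\Pi=-n\cdot\curl(\curl W)-b\cdot n.
\]
The operator $n\cdot\curl$ contains only tangential derivatives. By \eqref{holder}, the Neumann data of $\Pi$ are controlled in $L^\infty_tC^{1/6}(\Gamma)$.

For each fixed $t$ we apply the local Schauder estimate for the Neumann problem, together with the bound for $\Pi$ in $L^\infty L^s$. It follows that $\nabla\Pi$ is controlled in $L^\infty$ up to $\Gamma$. Away from $\partial D$ this is immediate from harmonicity. The interior gradient estimate for harmonic functions then controls $d\,\nabla^2\Pi$ in $L^\infty$.

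\medskip\noindent\textbf{Step 5: the caloric part.}
Let $h=z+\nabla\Pi=\Delta W$. Then
\[
\partial_th=\Delta(z-b)=\Delta z=\Delta h.
\]
By \eqref{W6}, $h$ is controlled in $L^6$. By Step 4, its boundary values $b+\nabla\Pi$ on $\Gamma$ are locally bounded by a controlled constant $L$.

For each component $h_j$, extend the functions $(\pm h_j-L)_+$ by zero across $\Gamma$. They are subsolutions of the heat equation, so the mean value inequality controls $h$ in $L^\infty$. The interior gradient estimate, on cylinders of radius comparable to $d$, controls $d\,\nabla h$ in $L^\infty$. Since $z=h-\nabla\Pi$, we have proved the first two bounds of the proposition.

\medskip\noindent\textbf{Step 6: the self-interaction.}
Away from $\Gamma$ the third bound follows from the first two. Near $\Gamma$, put $a=z-b$ and $a^\perp=a_3-a_1\partial_1\sigma-a_2\partial_2\sigma$. Then
\[
a\cdot\nabla z=a_1\partial_{\tau_1}z+a_2\partial_{\tau_2}z+\frac{a^\perp}{d}\,(d\,\partial_3z).
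\]
The condition $\divg a=0$ reads $\partial_3a^\perp=-\partial_{\tau_1}a_1-\partial_{\tau_2}a_2$. Thus $\partial_3a^\perp$ is controlled in $L^6$ by \eqref{tangz}. Since $a^\perp=0$ on $\Gamma$, the one-dimensional Hardy inequality in $y_3$ controls $a^\perp/d$ in $L^6$. Each of the three terms above is therefore a bounded function times a function in $L^6$. This completes the proof. \qed

\section{Local regularity}\label{sec:reg}

This section contains the proof of Proposition \ref{criterion}. Fix a compact neighborhood $K$ of $P_0$ in $\cQ$. All cylinders are boundary or interior cylinders in $K$. Constants may depend on $K$ and on the number $M$ in \eqref{gbound}.

Let $\|\cdot\|_{r}$ denote the norm of $L^{3/2}L^{9/8}(Q_r)$. We use the scale-invariant quantities
\begin{align*}
E(r)&=r^{-1/2}\|\nabla v\|_{L^2(Q_r)},& X(r)&=E(r)+r^{-1/2}\|v\|_{L^\infty L^2(Q_r)},\\
Y(r)&=r^{-1}\|(\partial_tv,\nabla^2v,\nabla\pi)\|_r+r^{-2}\|\nabla v\|_r,& Z(r)&=Y(r)+r^{-3}\|v\|_r.
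\end{align*}
They are all finite. We write $X(P,r)$, and so on, when the center matters. If $Q_\varrho(P')\subset Q_r(P)$, each quantity on the smaller cylinder is at most $(r/\varrho)^3$ times its value on the larger one.

\subsection{Estimates on the right-hand side}

The Sobolev and H\"older inequalities give
\begin{equation}\label{interp}
r^{-2/3}\|v\|_{L^3(Q_r)}+r^{-1/2}\|v\|_{L^6L^{18/7}(Q_r)}\le CX(r).
\end{equation}
Apply \eqref{Hardy} to $v$ times a cut-off function that is supported in $B_r$ and equals one in $B_{r/2}$. Together with \eqref{gbound}, this yields
\begin{equation}\label{gscaled}
r^{1/2}\|g\|_{L^2(Q_{r/2})}\le C\big(rX(r)+r^2\big).
\end{equation}
By \eqref{gdef}, \eqref{interp} and \eqref{gscaled},
\begin{equation}\label{Fscaled}
r^{-1}\|F\|_{r/2}\le CH(r),\qquad\text{where }\ H(r)=\big(E(r)+r\big)X(r)+r^2.
\end{equation}

\begin{lemma}\label{decay}
For $0<\theta\le\frac14$,
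\begin{align}
Z(\theta r)&\le C\theta^{11/12}Z(r)+C_\theta H(r),\label{Zdecay}\\
Y(\theta r)&\le C\theta^{5/4}Y(r)+C_\theta H(r),\label{Ydecay}
\end{align}
where $C$ does not depend on $\theta$.
\end{lemma}

\begin{proof}
Let $(v',\pi')$ be the solution from Theorem \ref{MR} on the time interval of $Q_{r/2}$, with right-hand side $F\mathbf 1_{Q_{r/2}}$. Put $(v'',\pi'')=(v-v',\pi-\pi')$. We mark the corresponding quantities by the same primes.

Theorem \ref{MR} and \eqref{Fscaled} bound the highest derivatives of $v'$ and $\pi'$. The field $v'$ is then bounded by integrating $\partial_tv'$ in time, and $\nabla v'$ by interpolation. The result is $Z'(r/2)\le CH(r)$.

The pair $(v'',\pi'')$ solves the homogeneous Stokes system in $Q_{r/2}$. Rescale to $r=1$ and subtract from $\pi''$ its spatial mean. By Theorem \ref{LR} with $m=36$, the functions $v''$, $\nabla^2v''$, $\partial_tv''$ and $\nabla\pi''$ are bounded in $L^{3/2}L^{36}(Q_{1/4})$ by $CZ''(1/2)$. Integration in time gives the same bound for $v''$ in $L^\infty L^{36}$. Interpolation then gives it for $\nabla v''$ in $L^3L^{36}$.

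On $Q_\theta$, H\"older's inequality in space gains the factor $\theta^{31/12}$. Using also H\"older's inequality in time, we obtain
\begin{gather*}
\theta^{-1}\|(\partial_tv'',\nabla^2v'',\nabla\pi'')\|_\theta\le C\theta^{19/12}Z''(1/2),\\
\theta^{-2}\|\nabla v''\|_\theta\le C\theta^{5/4}Z''(1/2),\qquad
\theta^{-3}\|v''\|_\theta\le C\theta^{11/12}Z''(1/2).
\end{gather*}
Adding the contribution of $v'$ proves \eqref{Zdecay}.

For \eqref{Ydecay} we need to replace $Z''(1/2)$ by $Y''(1/2)$ in the first two bounds. On a boundary cylinder, $Z''\le CY''$ by the Poincar\'e inequality. On an interior cylinder, we subtract from $v''$ its mean over $Q_{1/2}$. This changes neither the equation nor $Y''$, and afterwards $Z''(1/2)\le CY''(1/2)$ by the Poincar\'e inequality in space and time.
\end{proof}

\begin{lemma}\label{cacc}
With all quantities on the right evaluated at $r$,
\[
X(r/4)^2\le C\big(XZ+(E+r)X^2+r^2X\big).
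\]
\end{lemma}

\begin{proof}
In \eqref{LEI} take a standard cut-off function $\phi$ between $Q_{r/4}$ and $Q_{r/2}$. Multiplying it by decreasing functions of time, we can add $\esssup_t\int|v|^2\phi$ to the left-hand side at the cost of a factor. Since $v$ is solenoidal and vanishes on $\Gamma$, we have $\int v\cdot\nabla\phi\,dy=0$. We may therefore subtract from $\pi$ and $|v|^2$ their spatial means over $D\cap B_r$, which we denote by $[\,\cdot\,]$.

Now use \eqref{interp} and the embedding $W^{1,9/8}\subset L^{3/2}$. They give
\[
r^{-3}\iint_{Q_r}|v|^2+r^{-2}\iint_{Q_r}|\pi-[\pi]|\,|v|\le CXZ.
\]
For almost every $t$, the Sobolev--Poincar\'e inequality gives
\[
\big\||v|^2-[|v|^2]\big\|_{L^{3/2}}\le C\|v\|_{L^2}\|\nabla v\|_{L^2}
\]
on $D\cap B_r$. Hence
\[
r^{-2}\iint_{Q_r}\big||v|^2-[|v|^2]\big|\,|v|\le CEX^2.
\]
Finally, $r^{-1}\iint_{Q_{r/2}}|g||v|\le C(rX+r^2)X$ by \eqref{gscaled}.
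\end{proof}

\subsection{Proof of Proposition \ref{criterion}}

\textbf{Step 1: a contraction.}
By Lemma \ref{cacc} and Young's inequality, for $\theta\le\frac14$ and $0<\eta<1$,
\begin{equation}\label{Xdecay}
X(\theta r)\le C_\theta\big(\eta+(E(r)+r)^{1/2}\big)X(r)+C_\theta\eta^{-1}\big(Z(r)+r^2\big).
\end{equation}
Put $\Phi=Z+\kappa X$. We choose $\theta$, $\eta$, $\kappa\le1$ and $\varepsilon_*$, in this order, so that each of the numbers
\[
C\theta^{11/12},\qquad C_\theta\eta,\qquad \kappa C_\theta\eta^{-1},\qquad C_\theta\big(\varepsilon_*\kappa^{-1}+\varepsilon_*^{1/2}\big)
\]
is at most $\frac14\theta^{3/4}$. Then \eqref{Zdecay} and \eqref{Xdecay} give
\begin{equation}\label{contraction}
E(r)+r\le\varepsilon_*\quad\Longrightarrow\quad\Phi(\theta r)\le\tfrac12\theta^{3/4}\Phi(r)+Cr^2.
\end{equation}

We use this twice. At $P_0$ the hypothesis of \eqref{contraction} holds for all small $r$, so
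\begin{equation}\label{tozero}
\Phi(P_0,r)\to0\quad\text{as }r\to0.
\end{equation}
Next, since $E\le\Phi/\kappa$, there is $\varepsilon_1>0$ such that on any of our cylinders
\begin{equation}\label{onescale}
\Phi(r)+r\le\varepsilon_1\quad\Longrightarrow\quad\Phi(\varrho)\le C(\varrho/r)^{3/4}\big(\Phi(r)+r^2\big)\quad\text{for all }\varrho\le r.
\end{equation}
Indeed, for a suitable $C_1$, induction gives $\Phi(\theta^kr)\le\theta^{3k/4}(\Phi(r)+C_1r^2)$. If $\varepsilon_1$ is small, this bound keeps the hypothesis of \eqref{contraction} valid at every step.

\medskip\noindent\textbf{Step 2: decay at nearby points.}
Suppose that $P_0\in I\times\Gamma$. Using \eqref{tozero}, fix $r$ so that $\Phi(P_0,4r)+r$ is sufficiently small. Let $P=(t,y)\in Q_r(P_0)$ and $d=d(y)$. Let $P^*=(t,y^*)$, where $y^*\in\Gamma$ is the boundary point nearest to $y$. Then
\[
Q_d(P)\subset Q_{2d}(P^*)\subset Q_{2r}(P^*)\subset Q_{4r}(P_0).
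\]
First apply \eqref{onescale} to the boundary cylinder $Q_{2r}(P^*)$. This makes $\Phi(P,d)\le8\Phi(P^*,2d)$ small. We can thus apply \eqref{onescale} again, to the interior cylinder $Q_d(P)$. With a constant $C'$ that depends on $r$ but not on $P$, we obtain
\[
\Phi(P^*,\varrho)\le C'\varrho^{3/4}\quad(\varrho\le2r),\qquad\Phi(P,\varrho)\le C'\varrho^{3/4}\quad(\varrho\le d).
\]
Consequently $H(\varrho)\le C'\varrho^{3/2}$ on all these cylinders.

\medskip\noindent\textbf{Step 3: boundedness.}
Choose $\theta_1\le\frac14$ with $C\theta_1^{5/4}\le\frac12\theta_1^{9/8}$. On the cylinders of Step 2, estimate \eqref{Ydecay} becomes
\[
Y(\theta_1\varrho)\le\tfrac12\theta_1^{9/8}Y(\varrho)+C'\varrho^{3/2}.
\]
Iterating at $P^*$ from the radius $2r$, we get $Y(P^*,\varrho)\le C'\varrho^{9/8}$. In particular $Y(P,d)\le C'd^{9/8}$. Iterating at $P$ from the radius $d$, we get $Y(P,\varrho)\le C'\varrho^{9/8}$ for $\varrho\le d$.

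By the Poincar\'e inequality, the mean oscillation of $v$ over $Q_\varrho(P)$ is at most $C\varrho^{-1}Y(P,\varrho)\le C'\varrho^{1/8}$. Since $v=0$ on $\Gamma$, the mean of $|v|$ over $Q_{2d}(P^*)$ is at most $Cd^{-1}Y(P^*,2d)\le C'd^{1/8}$. Summing over the radii $2^{-k}d$ gives $|v(P)|\le C'd^{1/8}$ at every Lebesgue point $P\in Q_r(P_0)$.

If $P_0\in I\times D$, we argue in the same way with interior cylinders only, starting from $Q_r(P)\subset Q_{2r}(P_0)$. This bounds $v(P)$ by its mean over $Q_r(P)$ plus $C'r^{1/8}$. \qed

\section{Suitable weak solutions}\label{sec:ex}

We now prove Proposition \ref{existence}. For small $\delta>0$ let $\Omega_\delta=\Omega\cap B_{1/\delta}$, which is a smooth bounded domain. The \emph{damped system} is \eqref{FSI} in $\Omega_\delta$ with the additional force $-\delta|u|^2u$. Its weak solutions are defined as in Definition \ref{def:weak}, with two changes. The term $-\delta|u|^2u\cdot\varphi$ is added to the integrand on the left of \eqref{weak}, and $\delta\int_0^t\int|u|^4$ is added to the left-hand side of \eqref{energy}. The next lemma is proved in the Appendix.

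\begin{lemma}\label{damped}
For every small $\delta>0$, the damped system has a global weak solution $(u^\delta,\Theta_i^\delta)$.
\end{lemma}

\subsection{Local energy equality}

For the damped system we define $U,v,\pi,z$ in a chart as before, after adding $-\delta|U|^2U$ to $F$. The new term belongs to $L^{3/2}L^{9/8}$. Indeed, interpolation between $L^4L^4$ and $L^\infty L^2$ gives
\begin{equation}\label{dampsmall}
\big\|\delta|U|^2U\big\|_{L^{3/2}L^{6/5}}=\delta\|U\|^3_{L^{9/2}L^{18/5}}\le\delta\|U\|_{L^4L^4}^{8/3}\|U\|_{L^\infty L^2}^{1/3}\le C\delta^{1/3}.
\end{equation}
The remainder still satisfies \eqref{zeq}. We keep the formula for $g$ in \eqref{gdef}, so that \eqref{gbound} holds and $F=-v\cdot\nabla v+g-\delta|U|^2U$.

The following lemma is a local form of the $L^4$ criterion of J.-L.~Lions \cite{JL}.

\begin{lemma}\label{LEE}
Let $\delta\ge0$ and suppose that $U\in L^4(I\times D)$. Then $\nabla v$ is locally square integrable in $\cQ$, and for $\phi\in C_c^\infty(\cQ)$
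\begin{equation}\label{LEEeq}
2\iint|\nabla v|^2\phi=\iint|v|^2(\partial_t\phi+\Delta\phi)+(|v|^2+2\pi)\,v\cdot\nabla\phi+2\big(g-\delta|U|^2U\big)\cdot v\,\phi.
\end{equation}
\end{lemma}

\begin{proof}
Here $F\in L^{4/3}(I\times D)$. By Theorem \ref{MR}, so are $\partial_tv$, $\nabla^2v$ and $\nabla\pi$. By Proposition \ref{remainder}, $v\phi=(U-z)\phi\in L^4$. We may therefore multiply \eqref{veq} by $2v\phi$ and integrate.

For almost every $t$ we have $v(t)\in W^{2,4/3}(D)\subset W^{1,12/5}(D)\cap L^{12}(D)$ and $v(t)=0$ on $\partial D$. This justifies the integrations by parts in space. The one in time is justified because $v\in L^4$ and $\partial_tv\in L^{4/3}$ near the support of $\phi$.

The term with the Laplacian shows that $\iint|\nabla v|^2\phi<\infty$ for $\phi\ge0$. The terms $(v\cdot\nabla v)\cdot v\phi$ and $g\cdot v\phi$ are then integrable separately, and \eqref{LEEeq} follows.
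\end{proof}

The case $\delta=0$ proves the second assertion of Proposition \ref{existence}.

\subsection{Passage to the limit}

\textbf{Step 1: the limit is a weak solution.}
The norm $\|\rho^\delta-1\|_{L^2}$ is constant in time and independent of $\delta$. For each $T$, the energy inequality therefore bounds $u^\delta$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ and $\delta^{1/4}u^\delta$ in $L^4$, uniformly in $\delta$. It also bounds the rigid velocities.

Along a sequence $\delta\to0$, the motions $\Theta_i^\delta$ converge locally uniformly to Lipschitz motions $\Theta_i$. The rigid velocities converge weakly-$*$, and $u^\delta\rightharpoonup u$. Property 1 of Definition \ref{def:weak} passes to the limit, and $\rho^\delta-\rho\to0$ in $C([0,T];L^2)$.

Let $\psi$ be a solenoidal test field supported in $\Omega_F(t)$ for all $t$ in a compact interval $J$. For small $\delta$, the weak formulation bounds $\frac{d}{dt}\int u^\delta\cdot\psi$ in $L^{4/3}(J)$. Hence $\int u^\delta\cdot\psi$ converges uniformly on $J$. Lemma \ref{compact} in the Appendix now gives
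\[
u^\delta\to u\quad\text{in }L^2((0,T)\times B_L)\quad\text{for all }T,L.
\]
A test function that is admissible for the limit motions is admissible for $\Theta_i^\delta$ when $\delta$ is small. The damping term tends to zero in $L^{4/3}$. Thus \eqref{weak} holds, and \eqref{energy} follows by lower semicontinuity.

\medskip\noindent\textbf{Step 2: uniform bounds in a chart.}
A chart for the limit is a chart for $u^\delta$ when $\delta$ is small. We transform $u^\delta$ with its own motion $\Theta_i^\delta$, so that $D$ and $\Gamma$ do not depend on $\delta$.

The fields $U^\delta$ are bounded in the energy class and converge to $U$ in $L^2(I\times D)$. Also $b^\delta\to b$ weakly-$*$. Write $(U^\delta-b^\delta)\cdot\nabla U^\delta$ in divergence form and use \eqref{dampsmall}. It follows that $F^\delta\rightharpoonup F$ in $L^{3/2}L^{9/8}$.

By Theorem \ref{MR}, $(v^\delta,\pi^\delta)\rightharpoonup(v,\pi)$ in the spaces of that theorem. In particular, $v^\delta\to v$ in $L^1$ and $\pi^\delta\rightharpoonup\pi$ in $L^{3/2}$. The constants in Proposition \ref{remainder} and in \eqref{gbound} are independent of $\delta$. Hence, on every compact $K\subset\cQ$, the fields $z^\delta$ are bounded in $L^\infty$ and $v^\delta$ in $L^{10/3}$. It follows that $v^\delta\to v$ in $L^3(K)$.

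For $\phi\ge0$, the damping term in \eqref{LEEeq} has the right sign up to a small error:
\begin{equation}\label{dampsign}
-\delta\iint|U^\delta|^2U^\delta\cdot(U^\delta-z^\delta)\,\phi\le\delta\iint|U^\delta|^3|z^\delta|\,\phi\le C\delta^{1/3}.
\end{equation}
Take $\phi=\chi^2$. By \eqref{gbound} and \eqref{Hardy},
\[
\iint|g^\delta||v^\delta|\chi^2\le C\big(1+\|\chi\nabla v^\delta\|_{L^2}\big).
\]
The other terms on the right of \eqref{LEEeq} are bounded. Therefore $\nabla v^\delta$ is bounded in $L^2(K)$ for every compact $K\subset\cQ$, and so is $g^\delta$.

\medskip\noindent\textbf{Step 3: the local energy inequality.}
We have
\[
g^\delta=F^\delta+\divg(v^\delta\otimes v^\delta)+\delta|U^\delta|^2U^\delta.
\]
The right-hand side converges to $F+\divg(v\otimes v)=g$ in distributions. Thus $g^\delta\rightharpoonup g$ in $L^2(K)$. We pass to the limit in \eqref{LEEeq}, using \eqref{dampsign} on the right and lower semicontinuity on the left. The result is \eqref{LEI}. The chart was arbitrary, so $u$ is suitable. \qed

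\section{Appendix}

\subsection{Compactness through collisions}

Let $\mathcal R$ be the space of rigid velocities. We first show that a velocity field of the coupled system is determined by its vorticity in the fluid, whatever the contacts are.

\begin{lemma}\label{rigidity}
Let $S_0,S_1(t),\dots,S_N(t)$ have disjoint interiors. Let $w\in H^1(\R^3)$ be solenoidal, zero in $S_0$ and rigid in each $S_i(t)$. If $\curl w=0$ in $\Omega_F(t)$, then $w=0$.
\end{lemma}

\begin{proof}
The boundaries of the solids are null sets, so $\curl w=\sum_{i\ge1}c_i\mathbf 1_{S_i(t)}$ with constant vectors $c_i$. Suppose that some $c_i$ is not zero. Choose a unit vector $\nu$ that is not orthogonal to any nonzero $c_i$. Let $x_*$ maximize $x\cdot\nu$ over the union of the bodies with $c_i\ne0$.

Any of these bodies that contains $x_*$ has outer normal $\nu$ there. Since their interiors are disjoint, exactly one of them contains $x_*$, say $S_j(t)$. Near $x_*$ we then have $\curl w=c_j\mathbf 1_{S_j(t)}$. This field is solenoidal, which forces $c_j\cdot\nu=0$, a contradiction.

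Hence $\curl w=0$ and $\divg w=0$ in $\R^3$, and $w=0$.
\end{proof}

\begin{lemma}\label{compact}
Let $u^n$ be solenoidal fields that vanish in $S_0$ and converge weakly to $u$ in $L^2(0,T;H^1(\R^3))$. Let $\Theta_i^n\to\Theta_i$ uniformly on $[0,T]\times S_i$, where $\Theta_i$ are continuous rigid motions. Assume that the limit solids have disjoint interiors and that $u(t)$ is rigid in each of them. Assume also:
\begin{enumerate}
\item[(a)] The distance in $L^2(S_i^n(t))$ from $u^n(t)$ to $\mathcal R$ tends to zero in $L^2(0,T)$.
\item[(b)] If a solenoidal $\psi\in C_c^\infty(\R^3)$ is supported in $\Omega_F(t)$ for all $t$ in a compact interval $J\subset[0,T]$, then $\int u^n\cdot\psi$ converges in $L^2(J)$.
\end{enumerate}
Then $u^n\to u$ in $L^2((0,T)\times B_L)$ for every $L$.
\end{lemma}

\begin{proof}
Fix $L$, $\eta>0$ and $t_0\in[0,T]$. Let $(\psi_j)$ be a sequence of solenoidal fields in $C_c^\infty(\Omega_F(t_0))$ that is $L^2$-dense among all such fields. Let $S_{i,k}$ be the set of points of $S_i(t_0)$ at distance more than $1/k$ from its boundary. We claim that for some $k$,
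\begin{equation}\label{Ehrling}
\|w\|_{L^2(B_L)}\le\eta\|w\|_{H^1}+k\sum_{j\le k}\Big|\int w\cdot\psi_j\Big|+k\sum_{i=1}^N\dist_{L^2(S_{i,k})}(w,\mathcal R)
\end{equation}
for all solenoidal $w\in H^1(\R^3)$ that vanish in $S_0$.

If not, there are $w_k$ that violate \eqref{Ehrling} and satisfy $\|w_k\|_{L^2(B_L)}=1$. They are bounded in $H^1$. By Rellich's theorem, a subsequence has a weak limit $w\ne0$. This limit is rigid in each $S_i(t_0)$ and orthogonal to all $\psi_j$, so its curl vanishes in $\Omega_F(t_0)$. This contradicts Lemma \ref{rigidity}.

For $t$ near $t_0$ and large $n$, we have $S_{i,k}\subset S_i^n(t)\cap S_i(t)$, and $\psi_1,\dots,\psi_k$ are supported in $\Omega_F(t)$. Apply \eqref{Ehrling} to $w=u^n(t)-u(t)$. By (a) and (b), the last two terms tend to zero in $L^2$ on an interval around $t_0$. Finitely many such intervals cover $[0,T]$. Hence
\[
\limsup_{n\to\infty}\|u^n-u\|_{L^2((0,T)\times B_L)}\le\eta\sup_n\|u^n-u\|_{L^2H^1},
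\]
and $\eta$ is arbitrary.
\end{proof}

\subsection{Proof of Lemma \ref{damped}}

We combine the Galerkin method with the penalization of \cite{BCM}. In this proof $\delta$ is fixed and we write $\Omega$ for $\Omega_\delta$. Let $w_k$ be the eigenfunctions of the Stokes operator in $\Omega$, extended by zero, and let $\lambda_k$ be the eigenvalues. Let $P_n$ be the $L^2$-projection onto $V_n={\rm span}\{w_1,\dots,w_n\}$.

\medskip\noindent\textbf{Step 1: approximate solutions.}
We seek $u^n(t)\in V_n$ and rigid motions $\Theta_i^n$. The density $\rho^n$ is $\rho^0$ transported by the flow of $u^n$. Let $u_i^n(t)$ be the orthogonal projection of $u^n(t)$ onto $\mathcal R$ in $L^2(S_i^n(t))$. We require $\partial_t\Theta_i^n=u_i^n\circ\Theta_i^n$ and, for all $w\in V_n$,
\begin{multline}\label{Galerkin}
\int_\Omega\rho^n(\partial_tu^n+u^n\cdot\nabla u^n)\cdot w+\nabla u^n:\nabla w+\delta|u^n|^2u^n\cdot w\\
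+\lambda_n\sum_{i=1}^N\int_{S_i^n(t)}(u^n-u_i^n)\cdot w=\int_\Omega(\rho^n-1)\gamma\cdot w.
\end{multline}
The initial value is the projection of $u^0$ onto $V_n$ in $L^2(\rho^0dx)$.

Write the integrals that contain $\rho^n$ in Lagrangian variables, and those over $S_i^n(t)$ as integrals over $S_i$. We obtain an ordinary differential equation for the coefficients of $u^n$, the motions, and the flow map in $C(\overline\Omega;\R^3)$. Its right-hand side is locally Lipschitz, because the $w_k$ are smooth in $\overline\Omega$ and vanish on $\partial\Omega$. So it has a local solution.

The choice $w=u^n$ gives
\[
\frac12\frac d{dt}\int\rho^n|u^n|^2+\int\big(|\nabla u^n|^2+\delta|u^n|^4\big)+\lambda_n\sum_i\int_{S_i^n(t)}|u^n-u_i^n|^2=\int(\rho^n-1)\gamma\cdot u^n.
\]
Hence the solution is global. On each $(0,T)$, the energy and all the dissipative terms are bounded uniformly in $n$. The rigid velocities are bounded as well, since $\|u_i^n\|_{L^2(S_i^n)}\le\|u^n\|_{L^2}$.

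\medskip\noindent\textbf{Step 2: the limit bodies.}
Along a subsequence, $u^n\rightharpoonup u$, the rigid velocities converge weakly-$*$, and $\Theta_i^n\to\Theta_i$ locally uniformly. Since $\lambda_n\to\infty$, condition (a) of Lemma \ref{compact} holds, and $u=u_i$ in $S_i(t)$.

It follows that $\sum_{i\ge0}\mathbf 1_{S_i(t)}$ solves the transport equation in $\R^3$ with the solenoidal velocity $u\in L^2H^1$. By the DiPerna--Lions theory \cite{DL}, this function stays below its initial bound, which is one. Thus the solids have disjoint interiors.

The density $\rho$ defined by the limit motions solves the same transport equation, with initial value $\rho^0$. By uniqueness and stability for this equation (\cite{DL}, \cite[Theorem 2.4]{PL}), $\rho^n\to\rho$ in $C([0,T];L^2(\Omega))$.

\medskip\noindent\textbf{Step 3: the limit equation.}
Let $\varphi$ be a test function as in Definition \ref{def:weak}. At each time it belongs to the domain of every power of the Stokes operator. Hence $P_n\varphi\to\varphi$ in $C^1_tH^2$, and $\|P_n\varphi-\varphi\|_{L^2}\le C/\lambda_n$.

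For large $n$ the field $\varphi(t)$ is rigid in $S_i^n(t)$, so it is orthogonal there to $u^n-u_i^n$. The penalty term with $w=P_n\varphi$ therefore equals
\[
\lambda_n\sum_i\int_{S_i^n(t)}(u^n-u_i^n)\cdot(P_n\varphi-\varphi).
\]
This is $O(\lambda_n^{-1/2})$ in $L^2(0,T)$.

The same estimate holds on $J$ for a field $\psi$ as in condition (b) of Lemma \ref{compact}. By \eqref{Galerkin} and the transport equation, $\frac d{dt}\int\rho^nu^n\cdot P_n\psi$ is then bounded in $L^{4/3}(J)$. Moreover, $\rho=1$ on the support of $\psi$, so
\[
\int\rho^nu^n\cdot P_n\psi-\int u^n\cdot\psi\to0\quad\text{uniformly on }J.
\]
This proves (b). By Lemma \ref{compact}, $u^n\to u$ in $L^2$, and by the $L^4$ bound also in $L^3$.

We now take $w=P_n\varphi$ in \eqref{Galerkin}, integrate by parts in time and pass to the limit in every term. This gives the weak formulation of the damped system. The energy inequality follows by lower semicontinuity. \qed

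\section{Notation}\label{sec:not}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Symbol}&\textbf{Meaning}&\textbf{Introduced in}\\\hline
$\Theta_i,\ S_i(t),\ u_i$&motion, position and velocity of a body&Section 1.1\\\hline
$\Sigma,\ \cC$&singular set and contact set&Section 1.2\\\hline
$I,\ D,\ \Gamma,\ \cQ,\ d$&chart and distance to $\partial D$&Section 2.1\\\hline
$U,\ b,\ \beta,\ F$&velocities and convective term in a chart&Section 2.1\\\hline
$v,\ \pi$&solution of the linear problem&\eqref{veq}\\\hline
$z$&remainder $U-v$&\eqref{zeq}\\\hline
$g$&perturbation in the equation for $v$&\eqref{gdef}\\\hline
$W,\ \Pi$&time primitive of $z-b$ and its pressure&\eqref{Weq}\\\hline
$E,X,Y,Z,H,\Phi$&scaled norms on cylinders&Section \ref{sec:reg}\\\hline
\end{tabular}
\end{center}

\end{document}
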